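\documentclass[twoside]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,array}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\xb}{\bar\xi}
\newcommand{\Dm}{D_{1T}^{\perp(1)}}

\begin{document}
\title{Transverse $\Lambda$ Polarization in the Saturation Regime at Twist Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The full twist-three fragmentation contribution to the transverse
polarization in forward $p+A\to\Lambda^\uparrow+X$ is derived at leading
order, for quarks and gluons, with multiple scattering resummed at finite
$N_c$. Besides the known derivative of the dipole distribution it contains
equally important terms with three Wilson lines. At large $p_T$ the quark
channel reproduces the collinear result. All terms are shown to vanish at
least linearly for $p_T\ll Q_s$, so the polarization has an extremum
whatever the fragmentation functions are. For a geometrically scaling
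target its position and height obey exact scaling laws at fixed $x_F$, from
which the $x$ dependence of $Q_s$ can be extracted.
\end{abstract}

\section{Introduction}

Fifty years after its discovery \cite{discovery}, the transverse
polarization $P_\Lambda$ of $\Lambda$ hyperons from unpolarized hadron
collisions is still not understood quantitatively. One candidate source is
the polarizing fragmentation function $D_{1T}^\perp$ \cite{MT,ABDM}, which
is now being studied in $e^+e^-$ annihilation \cite{Belle} and inside jets
\cite{STAR}. Boer and Dumitru \cite{BD} observed that in forward $p\,A$
collisions this function produces a peak in $|P_\Lambda|$ near the
saturation scale $Q_s$. Model calculations later indicated that the $x_F$
dependence of the peak follows the $x$ dependence of $Q_s$ \cite{BUW,Boer}.
These predictions rest on a single term of the cross section. They leave out
multi-parton fragmentation, which enters at the same power of $1/p_T$. They
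also leave out polarization from gluons, the most abundant partons in the
range $0.005<x_F<0.04$ where LHCb has measured a $P_\Lambda$ compatible
with zero in $p\,Pb$ collisions \cite{LHCb}. Below the missing terms are
derived and checked against collinear factorization. It is then shown that
the peak survives, and that its energy dependence at fixed $x_F$ gives the
evolution of $Q_s$ without any knowledge of the fragmentation functions
(FFs). The same is not true of its $x_F$ dependence.

\section{Transverse $\Lambda$ polarization in forward collisions}

In collinear factorization $P_\Lambda$ is a twist-three observable. The
quark and gluon fragmentation contributions are known at leading order
\cite{KMPYY,KYY}, but without multiple scattering. They involve the first
moment $\Dm$ together with three-parton FFs. The latter cannot be set to
zero, because the equations of motion and Lorentz invariance would then
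force $\Dm=0$ \cite{KKMPS}. The closest calculation that includes
saturation is that of Hatta, Xiao, Yoshida and Yuan \cite{HXYY} for
$p^\uparrow A\to\pi X$, see also \cite{BH,BV}. It concerns chiral-odd quark
FFs and evaluates the Wilson lines by large-$N_c$ factorization. The
quark-gluon Wilson line operator found there will reappear here. To our
knowledge neither the chiral-even case nor the gluon channels have been
treated.

We use the hybrid formalism \cite{hybrid}: a massless collinear parton $a$
from the proton scatters eikonally and fragments outside the target. We work
at lowest order in $\alpha_s$ and at first order in hadronic scales over
$p_T$. Factorization beyond this order is not addressed. The target is a
large homogeneous nucleus of area $S_\perp$. Its color field ensemble is
taken to be invariant under transverse translations, rotations and
reflections, and under charge conjugation (no odderon). As in
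Ref.\ \cite{Boer}, the chiral-odd contribution from twist-three
distributions in the proton \cite{chiralodd} is not included.

Let the proton move along $\hat{\bv z}$. The $\Lambda$ has mass $M$,
light-cone momentum fraction $x_F$ and transverse momentum $\bv p$, and
$P_\Lambda$ refers to the direction $\hat{\bv z}\times\hat{\bv p}$. Put
$K=p_T/z$, $x_p=x_F/z$ and $x_A=K^2/(x_ps)$. The unpolarized cross section is
\begin{equation}
\frac{d\sigma}{dy\,d^2p}=S_\perp\sum_a\int_{x_F}^1\frac{dz}{z^2}\,
x_pf_1^a(x_p)\,D_1^a(z)\,F_a(K),\qquad
F_a(K)=\int\frac{d^2u}{(2\pi)^2}\,e^{-i\bv K\cdot\bv u}S_a(u),
\label{unpol}
\end{equation}
where $S_a$ is the dipole $S$-matrix in the color representation of $a$,
evaluated at $x_A$. Our main result is
\begin{equation}
P_\Lambda\frac{d\sigma}{dy\,d^2p}=MS_\perp\sum_a\int_{x_F}^1\frac{dz}{z^2}\,
x_pf_1^a(x_p)\left[-D_{1T}^{\perp(1)a}(z)\frac{\partial F_a}{\partial K}
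+\sum_{bc}\int_0^1 d\xi\;W_{bc}(z,\xi)\,T_{bc}(K,\xi)\right].
\label{main}
\end{equation}
Here $bc=qg$ for a quark (likewise for an antiquark), and $bc=gg$ or
$q\bar q$ for a gluon. The partons $b$ and $c$ carry fractions $\xi$ and
$\xb=1-\xi$ of the momentum of $a$. Each channel involves just one real
combination $W_{bc}$ of three-parton FFs, given in Eq.\ \eqref{W}, and one
target function,
\begin{align}
\hat K^i\,T_{bc}(K,\xi)&=-i\int\frac{d^2u}{(2\pi)^2}\,e^{-i\bv K\cdot\bv u}
\int\frac{d^2r}{2\pi}\,\frac{r^i}{r^2}\,
S_{bc}(\bv u+\xb\bv r,\,\bv u-\xi\bv r,\,\bv 0),
\label{T}\\
S_{bc}(\bv x_1,\bv x_2,\bv x_0)&=
\frac{\big\langle{\rm tr}\,U_a^\dagger(\bv x_0)\,C^\dagger\,
[U_b(\bv x_1)\otimes U_c(\bv x_2)]\,C\big\rangle}{{\rm tr}\,C^\dagger C}.
\label{S3}
\end{align}
The $U$'s are Wilson lines and $C$ is the color tensor of the vertex
$a\to bc$. The first term of Eq.\ \eqref{main}, restricted to quarks, is the
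contribution of Refs.\ \cite{BD,BUW,Boer} at first order in the intrinsic
transverse momentum.\footnote{The derivative is taken at fixed $x_A$. A
derivative with respect to $\ln x_A$ costs a factor $\alpha_s$ without a
large logarithm, and belongs to the next order.}

\section{$\Lambda^\uparrow$ production from one and two partons}

To derive Eq.\ \eqref{main} we use light-front perturbation theory
\cite{LF} in the gauge $A^+=0$, with the target located at $x^+=0$.
One-parton states are normalized to
$\delta(k^+-k'^+)\delta^2(\bv K-\bv K')$. Two-parton states have transverse
momenta $\xi\bv K+\bv\ell$ and $\xb\bv K-\bv\ell$, and their norm has the
extra factor $\delta(\xi-\xi')\delta^2(\bv\ell-\bv\ell')$. To order $g$ the
parton that reaches the target is
\begin{equation}
|a;\bv 0\rangle+\sum_{bc}\eta_{bc}\int d\xi\,d^2\ell\;\psi(\xi,\bv\ell)\,
|bc;\bv 0,\xi,\bv\ell\rangle,\qquad
\psi=-\frac{g\,\omega(\xi)}{(2\pi)^{3/2}}\,C\,\frac{\ell^iV^i(\xi)}{\ell^2},
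\label{dressed}
\end{equation}
with $\eta_{gg}=1/2$ and $\eta_{bc}=1$ otherwise. The vertices are the
standard ones and are listed in Table \ref{tab}. Our signs correspond to the
quark Hamiltonian
$\Pi^i(\delta^{ik}+ih\epsilon^{ik})(2k^+)^{-1}\Pi^k-gA^-$, where
$\Pi^i=k^i+gA^i$ and $h=\pm1$ labels the helicity. Squaring $\psi$ gives the
DGLAP splitting functions, which checks the normalization.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|ccc|ccc}
$a\to bc$ & $C$ & $\omega$ & $V^i$ & $\alpha$ & $\beta$ & $\gamma$\\ \hline
$q\to qg$ & $t^c$ & $(2\xb)^{-1/2}$ &
$(1+\xi)\delta^{ik}+ih\xb\epsilon^{ik}$ &
$\frac{N_c^2}{N_c^2-1}$ & $\frac{-1}{N_c^2-1}$ & $\frac{N_c^2}{N_c^2-1}$\\
$g\to gg$ & $T^c_{\rm adj}$ & $(\xi\xb/2)^{1/2}$ &
$2\big(\delta^{ik}\delta^{lm}/\xb+\delta^{im}\delta^{kl}/\xi
-\delta^{il}\delta^{km}\big)$ & $\frac12$ & $\frac12$ & $\frac12$\\
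$g\to q\bar q$ & $t^a$ & $2^{-1/2}$ &
$(1-2\xi)\delta^{il}+ih\epsilon^{il}$ &
$\frac{-1}{2N_c^2}$ & $\frac12$ & $\frac12$
\end{tabular}
\caption{The vertices of Eq.\ \eqref{dressed} and the color weights of
Eq.\ \eqref{abc}. If $a$, $b$ or $c$ is a gluon, its linear polarization
index is $l$, $m$ or $k$, respectively.}
\label{tab}
\end{table}

The target multiplies each bare parton by a Wilson line at its transverse
position. The positions conjugate to $\bv K$ and $\bv\ell$ are
$\bv R=\xi\bv x_1+\xb\bv x_2$ and $\bv r=\bv x_1-\bv x_2$. Using
\begin{equation}
\int\frac{d^2\ell}{2\pi}\,e^{i\bv\ell\cdot\bv r}\,\frac{\ell^i}{\ell^2}
=\frac{i\,r^i}{r^2},
\label{FT}
\end{equation}
the one- and two-parton amplitudes just behind the target are
\begin{align}
{\cal A}(\bv K)&=\int\frac{d^2R}{(2\pi)^2}\,e^{-i\bv K\cdot\bv R}\,U_a(\bv R),
\nonumber\\
{\cal B}(\bv K,\xi,\bv\ell)&=-\frac{ig\,\omega V^i}{(2\pi)^{3/2}}
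\int\frac{d^2R}{(2\pi)^2}\frac{d^2r}{2\pi}\,
e^{-i\bv K\cdot\bv R-i\bv\ell\cdot\bv r}\,\frac{r^i}{r^2}\,
[U_b(\bv x_1)\otimes U_c(\bv x_2)]\,C .
\label{AB}
\end{align}

The cross section is the expectation value in this state of
$\hat n\propto\sum_X|\Lambda X,{\rm out}\rangle\langle\Lambda X,{\rm out}|$,
the number of $\Lambda$'s with spin $\bv S$ per $dz\,d^2p$. Its matrix
elements between bare partons are the FFs. They contain all interactions at
$x^+>0$, so splittings behind the target must not be added separately. After
removing the momentum conserving delta functions, write
\begin{equation}
\langle a|\hat n|a\rangle={\cal D}(z,\bv j),\qquad
\langle a|\hat n|bc\rangle=\Phi(z,\bv j;\xi,\bv\ell),\qquad
\bv j=\bv p-z\bv K .
\end{equation}
That $\bv p$ and $\bv K$ enter only through $\bv j$ follows from transverse
boost invariance. The incoming plane wave has density $(2\pi)^{-2}$ per unit
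area, hence
\begin{equation}
\frac{d\sigma_a}{dz\,d^2p}=\frac{(2\pi)^2}{z^2}\int d^2j\,
\Big\langle{\cal A}^\dagger{\cal D}{\cal A}
+2\,{\rm Re}\sum_{bc}\eta_{bc}\int d\xi\,d^2\ell\;
{\cal A}^\dagger\Phi\,{\cal B}+\dots\Big\rangle_{\bv K=(\bv p-\bv j)/z},
\label{xs}
\end{equation}
averaged over the target and over the color and polarization of $a$.

The twist expansion is the expansion of ${\cal A}$ and ${\cal B}$ in $\bv j$
and $\bv\ell$. Both are of hadronic size, apart from perturbative tails that
give $\alpha_s$ corrections and the scale dependence of the FFs. By
dimensional analysis each power of $\bv j$ or $\bv\ell$, and each additional
parton, costs one power of the hard scale. The dots in Eq.\ \eqref{xs} are
therefore of twist four or higher. At twist three the first term is needed
to first order in $\bv j$, and the second with the amplitudes taken at
$\bv j=\bv\ell=0$.

Let $\Delta$ denote the difference between spins $\bv S$ and $-\bv S$, and
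put $\tilde{\bv S}=\bv S\times\hat{\bv z}$. For
$\bv S=\hat{\bv z}\times\hat{\bv p}$ one has $\tilde{\bv S}=\hat{\bv p}$.
Since ${\cal A}$ does not act on the polarization of $a$, only the
polarization average of ${\cal D}$ enters. For both quarks and gluons it
satisfies
\begin{equation}
\Delta{\cal D}=\frac{\bv j\cdot\tilde{\bv S}}{zM}\,D_{1T}^\perp(z,j^2),\qquad
\int d^2j\;j^i\,\Delta{\cal D}=zM\,\Dm(z)\,\tilde S^i .
\label{moment}
\end{equation}
Now $(2\pi)^2\langle{\cal A}^\dagger{\cal A}\rangle=S_\perp F_a$, and the term
linear in $\bv j$ is $-S_\perp(\bv j\cdot\hat{\bv p}/z)\,\partial F_a/\partial K$.
The first term of Eq.\ \eqref{xs} thus contributes
$-MS_\perp z^{-2}\Dm\,\partial F_a/\partial K$.

In the second term $\Phi$ is a color invariant, so it is proportional to
$C^\dagger$. The only exception is an additional $d^{abc}$ structure for
$gg$. Its Wilson line correlator contains one $f$ and one $d$ tensor, is odd
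under charge conjugation, and averages to zero. The color trace therefore
factorizes into $S_{bc}$ and
\begin{equation}
{\cal G}(z,\xi)=\frac{g\,\omega}{(2\pi)^{3/2}\,d_a}\int d^2j\,d^2\ell\;
{\rm tr}\,[\Delta\Phi\,C],
\label{G}
\end{equation}
where $d_a$ is the number of colors of $a$. The position integrals from
Eq.\ \eqref{AB} give $S_\perp\hat K^iT_{bc}$, with $\bv u=\bv R-\bv x_0$.
Charge conjugation makes $S_{bc}$ real, and the symmetry
$(\bv u,\bv r)\to(-\bv u,-\bv r)$ then makes $T_{bc}$ real. So the second
term contributes $MS_\perp z^{-2}\int d\xi\,W_{bc}T_{bc}$, where
\begin{equation}
M\tilde S^i\,W_{bc}=\eta_{bc}\,{\rm Re}\sum_{\rm pol}V^i\,{\cal G}.
\label{Wdef}
\end{equation}
The factor 2 of Eq.\ \eqref{xs} has cancelled against the polarization
average. Folding with $\int dz\,x_pf_1^a(x_p)$ yields Eq.\ \eqref{main}.

It remains to make $W_{bc}$ explicit. Rotations, parity and Bose symmetry
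allow
\begin{align}
{\cal G}_{qg}^k&=M\big(G_1\tilde S^k+ih\,G_2\,\epsilon^{kn}\tilde S^n\big),
\qquad
{\cal G}_{q\bar q}^l=M\big(\tilde G_1\tilde S^l
+ih\,\tilde G_2\,\epsilon^{ln}\tilde S^n\big),\nonumber\\
{\cal G}_{gg}^{lmk}&=M\big(N_1\delta^{mk}\tilde S^l+N_2\delta^{lk}\tilde S^m
-\bar N_2\delta^{lm}\tilde S^k\big),
\end{align}
with $\bar N_2(\xi)=N_2(\xb)$ and $N_1(\xb)=-N_1(\xi)$. Contracting with the
vertices one finds
\begin{align}
W_{qg}&=2\,{\rm Re}\big[(1+\xi)G_1+\xb G_2\big],\qquad
W_{q\bar q}=2\,{\rm Re}\big[(1-2\xi)\tilde G_1+\tilde G_2\big],\nonumber\\
W_{gg}&={\rm Re}\left[\frac{N_1+N_2-2\bar N_2}{\xb}
+\frac{N_1+2N_2-\bar N_2}{\xi}-(2N_1+N_2-\bar N_2)\right].
\label{W}
\end{align}

These are the usual gauge invariant three-parton FFs with $z_1=z/\xi$. In
light-cone gauge $F^{+k}$ is $A^k$ times $i$ and the gluon's plus momentum,
and no boundary term arises because FFs have no gluonic poles \cite{MM}. The
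conventions are matched most easily through the equation of motion. The
factor $\omega$ makes ${\cal G}^k_{qg}\,d\xi$ the matrix element of the state
$gA^k|q\rangle$. By Eq.\ \eqref{moment} the state $K^k|q\rangle$ gives
$-M\Dm\tilde S^k$ in the frame $\bv p=0$. The dependent component of the
quark field creates $(\delta^{ik}-ih\epsilon^{ik})\Pi^k|q\rangle$, whose
matrix element then has the real part
$M\tilde S^i[-\Dm+\int d\xi\,{\rm Re}(G_1-G_2)]$. This is to be compared with
the first of the two exact relations \cite{KKMPS,KMPYY}
\begin{equation}
\int_0^1 d\xi\,\frac{D-G}{\xb}=\frac{D_T}{z}+\Dm,\qquad
-2\int_0^1 d\xi\,\frac{D}{\xb^2}=\frac{D_T}{z}+\frac{d(\Dm/z)}{d(1/z)},
\label{rel}
\end{equation}
where $D={\rm Im}\,\widehat D_{FT}(z,z_1)$, $G={\rm Im}\,\widehat G_{FT}(z,z_1)$
and $D_T$ is the intrinsic twist-three FF. Thus ${\rm Re}\,G_1=D/\xb$ and
${\rm Re}\,G_2=G/\xb$, so that
\begin{equation}
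W_{qg}=\frac{2}{\xb}\,\big[(1+\xi)D+\xb G\big].
\label{Wq}
\end{equation}
For gluons the covariant divergence of $F^{+k}$ gives in the same way
$-\Dm+\int d\xi\,{\rm Re}(2N_1+N_2-\bar N_2)/\xb$, plus a linear
polarization term. Comparison with Eq.\ (9) of Ref.\ \cite{KYY} identifies
${\rm Re}\,N_{1,2}$ with ${\rm Im}\,\widehat N_{1,2}$ when
$D_{1T}^{\perp(1)g}$ is identified with $-\widehat G_T^{(1)}/2$. The
functions $\tilde G_{1,2}$ correspond to $\widetilde D_{FT}$ and
$\widetilde G_{FT}$ of that paper, up to normalization and phase. We assume
that $W_{bc}/(\xi\xb)$ is integrable in $\xi$, as is also needed in the
collinear cross section.

\section{$\Lambda^\uparrow$ at large $p_T$ and collinear factorization}

The three Wilson lines in $S_{bc}$ form a color singlet. Their color
generators add up to zero, so each product of two generators is a
combination of the Casimirs $C_a$, $C_b$ and $C_c$. Relative to the dipole
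$S_a$, two-gluon exchange gives the pairs $(12)$, $(10)$ and $(20)$ the
weights
\begin{equation}
\alpha=\frac{C_b+C_c-C_a}{2C_a},\qquad
\beta=\frac{C_a+C_b-C_c}{2C_a},\qquad \gamma=1-\beta .
\label{abc}
\end{equation}
For $K\gg Q_s$ this exchange dominates and $F_a$ has a power tail. With
$x_{ij}=|\bv x_i-\bv x_j|$ one has
\[
1-S_{bc}=\alpha[1-S_a(x_{12})]+\beta[1-S_a(x_{10})]+\gamma[1-S_a(x_{20})].
\]
Terms independent of $\bv u$ contribute to Eq.\ \eqref{T} only at $K=0$. In
the other two, a shift of $\bv u$ and Eq.\ \eqref{FT} lead to
\begin{equation}
T_{bc}=\frac{F_a(K)}{K}\left(\frac{\beta}{\xb}-\frac{\gamma}{\xi}\right),
\qquad K\gg Q_s .
\label{dilute}
\end{equation}
Both terms of Eq.\ \eqref{main} are then of order $F_a/K$, and $P_\Lambda$
falls like $1/p_T$.

This limit provides a test. For quarks Eq.\ \eqref{Wq} implies
\[
\frac{W_{qg}}{2\xi}=\frac{D+G}{\xi\xb}+\frac{D-G}{\xb},\qquad
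\frac{W_{qg}}{2\xb}=\frac{2D}{\xb^2}-\frac{D-G}{\xb}.
\]
With the perturbative tail $F_q\propto K^{-4}$ and the relations
\eqref{rel}, the square bracket in Eq.\ \eqref{main} becomes
\begin{equation}
-\frac{2F_q}{(N_c^2-1)K}\left[(N_c^2-2)\frac{D_T}{z}
-\frac{d(\Dm/z)}{d(1/z)}-(N_c^2-1)\Dm
+N_c^2\int_0^1d\xi\,\frac{D+G}{\xi\xb}\right].
\label{check}
\end{equation}
The collinear cross section, Eq.\ (16) of Ref.\ \cite{KMPYY}, was obtained
from $2\to2$ diagrams in Feynman gauge. It contains the same four
functions,\footnote{The weight $z_1$ in the last term of that equation is
read as $z_1/z=1/\xi$, since at fixed parton momentum the hard part can
depend on $z_1$ only through $\xi$.} with coefficients $\hat\sigma_1$,
$-\hat\sigma_2$, $-\hat\sigma_3$ and $\hat\sigma_4$. In the forward limit
$\hat u\to-\hat s$, $\hat t=-K^2$, the hard factors listed there reduce to
\begin{equation}
(\hat\sigma_1,\hat\sigma_2,\hat\sigma_3,\hat\sigma_4)\to
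c\,\frac{\hat s^2}{\hat t^3}\,\big(N_c^2-2,\;1,\;N_c^2-1,\;N_c^2\big),
\end{equation}
with $c=2/N_c^2$ for $qq'\to qq'$ and $c=4/(N_c^2-1)$ for $qg\to qg$. In both
channels the ratios agree with Eq.\ \eqref{check} for every $N_c$. We have
not carried out the analogous comparison with the gluon hard factors of
Ref.\ \cite{KYY}.

\section{$\Lambda^\uparrow$ at small $p_T$ and gluon saturation}

Next consider $K\ll Q_s$, with $K$ still above the hadronic scale. If any
$1/K$ term of Eq.\ \eqref{dilute} survived here, $|P_\Lambda|$ would keep
growing towards small $p_T$ and there need not be a peak. The existing
treatment of the quark-gluon operator suggests that this happens. By the
Fierz identity
\begin{equation}
(N_c^2-1)\,S_{qg}=\Big\langle{\rm tr}(U_0^\dagger U_2)\,{\rm tr}(U_2^\dagger U_1)
-\frac1{N_c}{\rm tr}(U_0^\dagger U_1)\Big\rangle,\qquad U_i=U_q(\bv x_i).
\label{Fierz}
\end{equation}
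Factorizing the double trace, as in Refs.\ \cite{HXYY,BV}, gives
\begin{equation}
T_{qg}^{\rm fact}=-\frac{F_q(K)}{(N_c^2-1)K}
\left[\frac{N_c^2\,\phi(\xi K)}{\xi}+\frac1{\xb}\right],\qquad
\phi(q)=\int_{|\bv q'|<q}d^2q'\,F_q(q').
\label{fact}
\end{equation}
Relative to $F_q$, the last term grows like $1/K$ and does not depend on
$Q_s$.

This term is an artifact of the factorization. It arises from distances
$r\sim1/(\xb K)\gg1/Q_s$, where the gluon is far from both quarks. There
$U_2$ is an independent random matrix, and averaging over it turns the double
trace into ${\rm tr}(U_0^\dagger U_1)/N_c$. The two terms of
Eq.\ \eqref{Fierz} then cancel. Factorization drops the first and keeps the
second, although they are of the same order in $N_c$.

The same mechanism operates in every channel. A parton far from the other
two carries color, and in a saturated target its Wilson line averages to
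zero. Let $L$ be the largest of the $x_{ij}$. All that will be needed is
$F_a(0)>0$ and
\begin{equation}
|S_{bc}|\le{\rm const}\,(1+Q_sL)^{-4-\delta}\quad\text{for some }\delta>0.
\label{decay}
\end{equation}
Both $r$ and $u$ are at most $L$, so the integral \eqref{T} converges
absolutely. At $K=0$ it vanishes, because the integrand is odd under
$(\bv u,\bv r)\to(-\bv u,-\bv r)$. From $|e^{-i\bv K\cdot\bv u}-1|\le Ku$ it
follows that
\begin{equation}
|T_{bc}(K,\xi)|\le\frac{K}{(2\pi)^3}\int d^2u\,d^2r\,\frac ur\,|S_{bc}|
\le{\rm const}\,\frac{K}{Q_s^4},
\label{bound}
\end{equation}
uniformly in $\xi$. Since $S_a$ equals $S_{bc}$ at $r=0$, one similarly has
$|\partial F_a/\partial K|\le K\int d^2u\,u^2|S_a|/(2\pi)^2\le{\rm const}\,K/Q_s^4$.
With $F_a(0)\sim Q_s^{-2}$ we conclude that
\begin{equation}
P_\Lambda={\cal O}\big(Mp_T/Q_s^2\big),\qquad p_T\ll Q_s,
\label{small}
\end{equation}
at finite $N_c$ and for arbitrary FFs. The bound \eqref{bound} applies to
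$p^\uparrow A\to\pi X$ as well, which involves the same function $T_{qg}$.
The $A$-independent $1/N_c^2$ term of the fragmentation asymmetry found in
Ref.\ \cite{HXYY} for $p_T\ll Q_s$ is therefore absent.

Condition \eqref{decay} can be verified for Gaussian ensembles, such as the
McLerran-Venugopalan model \cite{MV} or the Gaussian truncation of small-$x$
evolution. There two-gluon exchange exponentiates, which gives the known
finite-$N_c$ expression \cite{Gauss}
\begin{equation}
S_{bc}=S_a(x_{12})^\alpha\,S_a(x_{10})^\beta\,S_a(x_{20})^\gamma .
\label{gauss}
\end{equation}
For $gg$ all exponents are positive. In the other two channels two sides
$d_1,d_2$ of the triangle have a common exponent $e>0$ and the third side
$d_3$ has an exponent $-e'<0$. The function $\Gamma=-\ln S_a$ is
proportional to the variance of a difference of fields, so $\sqrt\Gamma$
obeys the triangle inequality and
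$\Gamma(d_3)\le2\Gamma(d_1)+2\Gamma(d_2)$. Hence
\[
S_{bc}\le[S_a(d_1)S_a(d_2)]^{e-2e'},\qquad e-2e'=e\,(1-2/N_c^2)>0 .
\]
Since $\max(d_1,d_2)\ge L/2$, Eq.\ \eqref{decay} holds whenever $S_a$ falls
faster than any power.

For the GBW form $S_a=\exp(-Q_a^2r^2/4)$ \cite{GBW}, which is meant for
$K\lesssim Q_a$, all integrals can be done. With $\kappa=\beta-\xi$ and
$\rho=\alpha+\beta\gamma$ the exponent in Eq.\ \eqref{gauss} is
$-Q_a^2/4$ times
\[
\alpha r^2+\beta(\bv u+\xb\bv r)^2+\gamma(\bv u-\xi\bv r)^2
=(\bv u+\kappa\bv r)^2+\rho\,r^2 .
\]
The $\bv u$ integral gives $F_a(K)e^{i\kappa\bv K\cdot\bv r}$, and the
angular part of the $\bv r$ integral gives a Bessel function:
\begin{equation}
T_{bc}=F_a(K)\int_0^\infty dr\,J_1(\kappa Kr)\,e^{-\rho Q_a^2r^2/4}
=\frac{F_a(K)}{\kappa K}
\left[1-\exp\left(-\frac{\kappa^2K^2}{\rho\,Q_a^2}\right)\right].
\label{GBW}
\end{equation}
For $N_c=3$ one has $(\kappa,\rho)=(-\xi-\frac18,\frac{63}{64})$ for $qg$,
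$(\frac12-\xi,\frac34)$ for $gg$ and $(\frac12-\xi,\frac7{36})$ for
$q\bar q$. The $1/K$ growth and the endpoint poles of Eq.\ \eqref{dilute}
have both disappeared. The difference from Eq.\ \eqref{fact} is not small: at
$\xi=1/2$ and $K=Q_q/2$, Eq.\ \eqref{GBW} gives $KT_{qg}/F_q\approx-0.15$,
while the factorized form gives $-0.39$.

\section{The $\Lambda^\uparrow$ peak and the saturation scale}

By Eqs.\ \eqref{dilute} and \eqref{small}, $P_\Lambda$ tends to zero both
for $p_T\ll Q_s$ and for $p_T\gg Q_s$. It is continuous, so unless it
vanishes identically $|P_\Lambda|$ has a maximum in between. The peak
predicted in Ref.\ \cite{BD} thus exists in the full fragmentation
contribution, for any FFs.

Suppose now that the target correlators depend on $x_A$ and on the nucleus
only through $Q_s^2=Q_0^2(x_0/x_A)^\lambda$. For a Gaussian ensemble it
suffices that the dipole has this geometric scaling property. Then
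$F_a=Q_s^{-2}\hat F_a(w)$ and $T_{bc}=Q_s^{-3}\hat T_{bc}(w,\xi)$, with
$w=K/Q_s$. Define
\begin{equation}
\bar Q=\big[Q_0^2\,(x_0\,x_Fs)^\lambda\big]^{\frac1{2(1+\lambda)}},\qquad
\nu=p_T/\bar Q .
\end{equation}
From $x_A=p_T^2/(zx_Fs)$ one finds $Q_s=\bar Q\,(z/\nu^2)^{\lambda/2}$ and
$w=\nu^{1+\lambda}/z^{1+\lambda/2}$. Inserting $1/Q_s=zw/p_T$ in
Eqs.\ \eqref{unpol} and \eqref{main} gives
\begin{equation}
P_\Lambda=\frac{M}{\bar Q\,\nu}\;
\frac{\sum_a\int_{x_F}^1dz\,z\,x_pf_1^a\;w^3
\big[-D_{1T}^{\perp(1)a}\hat F_a'(w)
+\sum_{bc}\int d\xi\,W_{bc}\,\hat T_{bc}(w,\xi)\big]}
{\sum_a\int_{x_F}^1dz\,x_pf_1^a\,D_1^a\;w^2\hat F_a(w)} .
\label{scaling}
\end{equation}
At a fixed factorization scale the ratio of integrals depends on $\nu$ and
$x_F$ only. Therefore data for $p_TP_\Lambda$ at one value of $x_F$, for all
energies and nuclei, lie on a single curve in $\nu$. In particular the
maximum of $|P_\Lambda|$ sits at some $\nu_*(x_F)$, and at fixed $x_F$
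\begin{equation}
p_T^{\rm peak}=\nu_*\bar Q\propto\big(Q_0^2\,s^\lambda\big)^{\frac1{2(1+\lambda)}},
\qquad p_T^{\rm peak}\,P_\Lambda^{\rm peak}={\rm const}.
\label{law}
\end{equation}
This behavior was estimated in Ref.\ \cite{BUW} for the quark derivative
term, by replacing each $z$ integral by one dominant value. Here it holds
with the $z$ integrals intact and with all channels included. It is broken
only by effects outside the stated assumptions, such as the logarithmic scale
dependence of $f_1$ and the FFs, violations of geometric scaling, higher
twist and the nuclear edge.

The two ways of moving the peak are not equivalent:
\begin{equation}
\frac{\partial\ln p_T^{\rm peak}}{\partial\ln s}=\frac{\lambda}{2(1+\lambda)},
\qquad
\frac{\partial\ln p_T^{\rm peak}}{\partial\ln x_F}=\frac{\lambda}{2(1+\lambda)}
+\frac{d\ln\nu_*}{d\ln x_F}.
\label{slopes}
\end{equation}
The last term was small in the models of Refs.\ \cite{BUW,Boer}, but it need
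not be in Eq.\ \eqref{main}, whose terms peak at different momenta. As an
example take a Gaussian ensemble with $S_q=e^{-Qr}$, at fixed $Q$ and large
$N_c$. Then $F_q=Q/[2\pi(K^2+Q^2)^{3/2}]$ and
\begin{equation}
-\frac{1}{F_q}\frac{\partial F_q}{\partial K}=\frac{3K}{K^2+Q^2},\qquad
\frac{T_{qg}}{F_q}=-\frac1{\xi K}\left[1-\frac{Q}{\sqrt{Q^2+\xi^2K^2}}\right].
\end{equation}
The first function peaks at $K=Q$. The second has its extremum at
$\xi^2K^2=\frac12(1+\sqrt5)Q^2$, which is $K\approx2.5\,Q$ for $\xi=1/2$.
The gluon derivative term peaks at $K=2Q$, because $S_g=S_q^2$. The relative
weights of these terms change with $x_F$. By comparison, for $\lambda=0.3$
the scale $\bar Q$ grows by only $20\%$ between $x_F=0.1$ and $0.5$. An
$x_F$ scan thus determines $\lambda$ only if the FFs are known.

The functions $W_{bc}$ have not been measured, so we do not predict the size
of $P_\Lambda$. The first of Eqs.\ \eqref{slopes} needs no such input. For
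$\lambda=0.3$ it implies that between $\sqrt s=5.02$ and $8.16$ TeV the peak
in $p\,Pb$ collisions moves up by a factor $1.12$, while its height drops by
the same factor. Resolving this at LHC is demanding, but it would determine
$\lambda$ and test geometric scaling in one measurement.

\end{document}
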